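\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ns}{n_\star}
\newcommand{\bb}{\mathsf b}
\newcommand{\dd}{\mathsf d}
\newcommand{\ta}{\tilde a}

\title{Simultaneous invasions and the canonical equation\\ for sexual populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a diploid population with logistic competition, whose vector-valued trait is encoded by additive mutations at unlinked loci. The population size $K$, the mutation probability $u$ and the mutation effect $\sigma\gg 1/K$ are scaled together. Mutations need not be rare: the number of invasions in progress may be a power of $K$. We prove that these invasions interact only through the mean trait. They succeed with Haldane's probability and their hitting times have Gumbel fluctuations. We deduce that the trait obeys the canonical equation of adaptive dynamics if and only if $Ku\sigma\log(K\sigma)\to0$. When this quantity has a positive finite limit, the trait follows an equation with state-dependent delays, which are the hitting times of the invasions.

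\medskip\noindent
\emph{MSC:} 60F17, 60J28, 92D10, 92D15.\\
\emph{Keywords:} stochastic invasion process, adaptive dynamics, quasi-linkage equilibrium, hitting times, delay equation.
\end{abstract}

\section{Introduction and main results}

Our purpose is to describe the evolution of a population in which many mutants invade at the same time. A single invasion is well understood. In a resident population of size $K$, the mutant first behaves like a branching process and then follows a dynamical system. Bansaye, Erny and M\'el\'eard \cite{BEM} matched these two descriptions and obtained the hitting times of thresholds, which are of order $\log K$ with Gumbel fluctuations (see also \cite{BHKK}).

In eco-evolution, invasions are put end to end to find the long-term motion of a trait. This yields the canonical equation of Dieckmann and Law \cite{DL}, as proved in \cite{C06,CM}. The argument requires each invasion to end before the next mutant is born, that is $Ku\log K\to0$, where $u$ is the mutation probability per birth. This hypothesis and clonal reproduction are among the most debated features of the theory \cite{WG}. We show that they can be dropped together, and we find the exact range of mutation rates for which the equation then holds.

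\medskip
We consider diploid hermaphroditic individuals with a trait in $\R^m$. Mutations are numbered in order of appearance, and each one occurs at a new locus. Mutation $j$ appears at time $t_j$ and receives an effect $h_j$, drawn independently from a law $M$. If individual $i$ carries $2a_{ij}\in\{0,1,2\}$ copies of allele $j$, its trait is
\[
x_i=x_0+2\sigma\sum_j h_j\,a_{ij}.
\]
When the population has $N$ individuals, their fertilities and death rates are
\[
\bb_i=b(x_i),\qquad \dd_i=d(x_i)+\frac1K\sum_{l=1}^N c(x_i,x_l).
\]
As in \cite{CMM}, each ordered pair $(i,l)$, possibly with $i=l$, has a child at rate $\bb_i\bb_l/\sum_{k}\bb_k$. Each parent transmits one of its two genes at every locus, all these choices being uniform and independent. With probability $u$, the child also carries one copy of a new mutation. We set
\[
\ns(x)=\frac{b(x)-d(x)}{c(x,x)},\qquad g(x)=\nabla b(x)-\nabla d(x)-\ns(x)\nabla_1c(x,x),
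\]
which are the equilibrium density and the gradient of the invasion fitness. At time $0$ there are $\lfloor K\ns(x_0)\rfloor$ individuals and no mutation.

The parameters $u$ and $\sigma$ depend on $K$. The trait moves on the time scale $1/\kappa$ and its limit is selected by $\lambda_K$, where
\[
\kappa=Ku\sigma^2,\qquad \lambda_K=Ku\sigma\log(K\sigma).
\]
The canonical equation for diploids reads
\begin{equation}\label{CE}
x'(t)=2\,\ns(x(t))\int h\,[h\cdot g(x(t))]_+\,M(dh),\qquad x(0)=x_0 .
\end{equation}
We denote its solution by $x^0$. To write the second limiting equation, we attach to a continuous path $x$ the measure
\[
\Pi_x(ds,dh)=\ns(x(s))\,[h\cdot g(x(s))]_+\,ds\,M(dh).
\]
Given $\lambda\in(0,\infty)$ and a pair $(s,h)$ with $h\cdot g(x(s))>0$, we let $t\mapsto\beta_x(s,h;t)$ be the function $t\mapsto\int_s^t h\cdot g(x(s'))ds'$, stopped at the first time $t>s$ at which it equals $0$ or $2\lambda$. The \emph{delayed canonical equation} is
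\begin{equation}\label{DE}
x(t)=x_0+2\int_{[0,t]\times\R^m} h\,\un_{\{\beta_x(s,h;t)>\lambda\}}\,\Pi_x(ds,dh).
\end{equation}
It has a unique solution $x^\lambda$ (Proposition \ref{wellposed}). The variable $\beta$ measures the frequency of an allele on a logarithmic scale: the allele is lost at $0$, takes over at $\lambda$ and is fixed at $2\lambda$. Finally, we put $x^\infty(t)=x_0$.

\medskip
Our main result, Theorem \ref{main}, states that if $\lambda_K\to\lambda\in[0,\infty]$, then for every $T$,
\begin{equation}\label{conv}
\sup_{t\le T}\Big(\max_i\big|x_i(t/\kappa)-x^\lambda(t)\big|+\Big|\frac{N(t/\kappa)}K-\ns(x^\lambda(t))\Big|\Big)\longrightarrow0\quad\text{in probability.}
\end{equation}
Unless $x_0$ is a rest point of \eqref{CE}, it follows that
\[
\text{\emph{the canonical equation holds if and only if}}\quad Ku\sigma\log(K\sigma)\to0 .
\]
Successful mutants appear at a rate of order $Ku\sigma$, and each needs a time of order $\log(K\sigma)/\sigma$ to invade. The criterion thus allows any number $o(1/\sigma)$ of simultaneous invasions. If $K\sigma$ grows slowly enough, $u$ may tend to $0$ arbitrarily slowly.

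The closest earlier result is due to Collet, M\'el\'eard and Metz \cite{CMM}. They derived the canonical equation for diploids with one locus, through successive limits of rare and small mutations; see also \cite{MdK}. The published joint limits that we know concern clonal populations with a scalar trait. Baar, Bovier and Champagnat \cite{BBC} assume $\sigma\gg K^{-1/2+a}$ and $Ku\log K\ll\sigma^{1+a}$ for some $a>0$, so that successful invasions do not overlap. Champagnat and Hass \cite{CH} allow frequent mutations, with effects much smaller than $1/K$. When invasions do overlap in a clonal population, they hinder each other \cite{PIT}.

\medskip
The proof rests on Theorem \ref{qle}, which separates one allele from all the others. We modify its frequency $p_j$ by a small relative amount, in such a way that the drift becomes
\[
\big(\sigma\,h_j\cdot g(\bar x)+O(\sigma^{6/5})\big)\,p_j(1-p_j),
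\]
where $\bar x$ is the mean trait. This holds down to a single copy of the allele, although the fitness differences caused by the other loci can be much larger than $\sigma$.

This is a form of the quasi-linkage equilibrium of Kimura \cite{Kim} and Barton and Turelli \cite{BT}. Nagylaki \cite{Nag} justified it for infinite populations with a fixed number of loci. Courau, Lambert and Schertzer \cite{CLS} proved propagation of chaos across many loci, starting from a Wright--Fisher diffusion with strong recombination. The infinitesimal model \cite{BEV} is another limit with many loci, over times on which selection barely changes allele frequencies. That unlinked sweeps interfere little was predicted in \cite{NSF,WB}. The response of a trait to new mutations under constant selection was computed by Hill \cite{Hill} and, including its initial lag, by G\"otsch and B\"urger \cite{GB}, with independent loci as a modeling hypothesis. Our technique is the classical elimination of fast variables by correctors (see \cite{EN} for two time scales in genetics), and the logarithmic scale for frequencies is borrowed from \cite{DM}.

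\medskip
We also obtain the analogue of the hitting time theorem of \cite{BEM} for simultaneous invasions. Let $\theta_j(v)$ be the time at which $p_j$ reaches $v\in(0,1)$. Theorem \ref{gumbel} shows that
\[
\sigma\int_{t_j}^{\theta_j(v)}h_j\cdot g(\bar x(t))\,dt=\log\frac{\gamma_jK\sigma}{W_j}+\log\frac v{1-v},
\]
where $\gamma_j$ is explicit and the empirical law of the $W_j$ is asymptotically exponential. Examples are given in Section \ref{examples}. We do not treat physical linkage, dominance, or the case where $K\sigma$ is bounded.

\paragraph*{Assumptions.} The following conditions hold in the whole paper.

\begin{hyp}\label{H}$ $
\begin{itemize}
\item[$(R)$] Regularity: $b,d,c$ are $C^3$, and bounded together with their derivatives. The law $M$ has compact support.
\item[$(E)$] Equilibrium: $d\ge0$, $c\ge0$, $\inf(b-d)>0$ and $\inf_xc(x,x)>0$.
\item[$(S)$] Scaling: $K\sigma\to\infty$ and, for some $a_0>0$, $\sigma\le K^{-a_0}$ and $K^{-1/a_0}\le u\le1$.
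\end{itemize}
\end{hyp}

By \eqref{conv}, only the values of the rates near the limiting trajectory matter.

\paragraph*{Notation.}
\begin{itemize}
\item The horizon $T$ is fixed and $K$ is large. The constants $C$, and those in $O(\cdot)$, depend only on the model and on $T$. Terms $o(1)$ are deterministic, and terms $o_\P(1)$ vanish in probability.
\item We set $\alpha=K\sigma$, $\eps=\sigma^{2/5}$, $s_j=\kappa t_j$ and $R=1+\|g\|_\infty\sup_{\operatorname{supp}M}|h|$. Note that $1/K\le\sigma\log K\le\eps^2$.
\item $\av\varphi$ is the average of $\varphi$ over the population, and $\tilde\varphi=\varphi-\av\varphi$. We write
\[
\bar x=\av x,\quad y_i=x_i-\bar x,\quad z=\frac NK-\ns(\bar x),\quad p_j=\av{a_j},\quad q_j=1-p_j,\quad r_j=h_j\cdot g(\bar x).
\]
Without argument, $b,c,\ns,g$ are evaluated at $\bar x$ or $(\bar x,\bar x)$.
\item $L$ is the generator and $\Delta\Phi$ is a jump of the functional $\Phi$. The sum of $(\Delta\Phi)^2$ over all transitions, weighted by their rates, is $Q\Phi$. We write $\E_j=\E[\,\cdot\mid\F_{t_j}]$.
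\end{itemize}

\section{Approximation by one-locus dynamics}

It is convenient to add a coordinate to the trait, on which the rates do not depend, and which equals $0$ for $x_0$ and $1$ for every effect $h$. Its value for individual $i$ is $2\sigma\sum_ja_{ij}$. This changes neither the dynamics nor the limiting equations of the other coordinates. We work until the time
\[
\zeta=\frac T\kappa\wedge\inf\Big\{t\ge 0:\ \max_i|y_i|>\eps\ \text{ or }\ |z|>\eps\ \text{ or }\ 2\sigma\sum_jp_j>\log K\Big\}.
\]
Before $\zeta$, every individual carries at most $C\sigma^{-1}\log K$ mutations, and $\bb_i$ and $\dd_i$ are equal to $b+O(\eps)$.

The individual which is born or dies in a transition is denoted by $*$. We write $\bE$ for the expectation over the next newborn. Its parents $i,l$ are drawn independently with the weights $\varpi_i=\bb_i/\av\bb=1+O(\eps)$. We write $\bE_0$ when they are drawn uniformly. The deviation $\xi=x_*-(x_i+x_l)/2$ is, given the parents and up to a mutation of size $O(\sigma)$, a sum of at most $C\sigma^{-1}\log K$ independent centered terms of size $O(\sigma)$. Hoeffding's inequality gives
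\begin{equation}\label{hoeff}
\bE|\xi|^n\le C_n(\sigma\log K)^{n/2}\qquad\text{for every }n .
\end{equation}
Since $\sigma\log K/\eps^2=\sigma^{1/5}\log K$, the rate of births with $|\xi|>\eps$ is smaller than any power of $K$. \emph{We suppress these births.} As $1/\kappa$ is at most a power of $K$, this modifies the process before $\zeta$ with vanishing probability. It also modifies the generator computations below by less than any power of $K$. A nonzero frequency is at least $1/(CK)$, so these errors are absorbed by the others and we do not mention them again. From now on, $|y_*|\le2\eps$.

If $\varphi$ is a function of the genotype, then
\begin{equation}\label{linear}
\Delta\av\varphi=\pm\frac{\tilde\varphi_*}{N\pm1},\qquad L\av\varphi=\frac N{N+1}\av\bb\,\bE\tilde\varphi_*-\frac N{N-1}\av{\tilde\dd\,\varphi}.
\end{equation}
Using $\av y=0$ and $L(N/K)=(N/K)\av{\bb-\dd}$, we get
\begin{equation}\label{slow}
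\Delta\bar x=O(\eps/K),\quad L\bar x=O(\eps^2),\quad \Delta z=O(1/K),\quad Lz=-\ns c\,z+O(\eps^2).
\end{equation}
We now fix an allele $j$ and drop its index. From $|a-p|\le aq+(1-a)p$ we have
\begin{equation}\label{absa}
\av{|\ta|}+\bE|\ta_*|+\bE_0|\ta_*|\le Cpq .
\end{equation}
Let $\phi_\gamma(w)=\int_0^we^{-\gamma w'}dw'$. The main result of this section is the following.

\begin{theorem}\label{qle}
There are functionals $P^\gamma$, $\gamma\in\R$, such that on $[t_j,\zeta]$, uniformly for bounded $\gamma$,
\begin{equation}\label{Psize}
P^\gamma=p+O(\eps pq),\qquad |\Delta P^\gamma|\le \frac CK(|\ta_*|+pq),
\end{equation}
and such that on $[t_j,\zeta)$, with $P=P^0$,
\begin{align}
LP&=\sigma\big(r+O(\sigma^{1/5})\big)pq,\qquad QP\le Cpq/K,\label{Pdrift}\\
L\phi_\gamma(\alpha P^\gamma)&=\sigma\alpha\,pq\,e^{-\gamma\alpha P^\gamma}\Big(r-\frac{\gamma b}{2\ns}+O(\sigma^{1/5})\Big).\label{Pexp}
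\end{align}
The same holds with $(p,r,P^\gamma)$ replaced by $(q,-r,1-P^{-\gamma})$.
\end{theorem}

The drift of $p$ itself can be as large as $\eps pq$, because the carriers of the allele may happen to be fit. We shall cancel this effect with covariances that relax in a time of order one.

\begin{lemma}\label{cov}
Let $\varphi$ be a function of a genotype and of the state of the population. Suppose that, on the genotypes of the living individuals and of any newborn, $\varphi=O(\varrho)$ and one transition changes $\varphi$ by $O(\eps/K)$. Then $\Gamma=\av{\ta\varphi}$ satisfies $\Gamma=O(\varrho pq)$, $\Delta\Gamma=O((\varrho+\eps)(|\ta_*|+pq)/K)$ and
\[
L\Gamma=\av\bb\big(\bE[\ta_*\tilde\varphi_*]-\Gamma\big)-\av{\tilde\dd\,\ta\,\tilde\varphi}+\av{\ta\,L\varphi}+O\big((\varrho+\eps)pq/K\big),
\]
where $L\varphi$ is computed at fixed genotype.
\end{lemma}

\begin{proof}
If $\varphi$ is frozen, a birth or a death changes the covariance of $a$ and $\varphi$ by
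\[
\pm\frac1{N\pm1}\Big(\frac N{N\pm1}\,\ta_*\tilde\varphi_*-\Gamma\Big).
\]
To this we must add the covariance of $a$ and $\Delta\varphi$ in the new population. By the same formula, it equals $\av{\ta\,\Delta\varphi}+O(\eps(|\ta_*|+pq)/K^2)$. It remains to sum over the transitions and use \eqref{absa}.
\end{proof}

We introduce the covariance matrix $V_i$ of a gamete of $i$ and an auxiliary matrix $U_i$,
\[
V_i=\sigma^2\sum_kh_k^{\otimes2}a_{ik}(1-a_{ik}),\qquad U_i=\sigma^2\sum_kh_k^{\otimes2}(1-2p_k)a_{ik}.
\]
Both are $O(\sigma\log K)=O(\eps^2)$. Let $\eta=\av{\ta^2}-pq/2$ be the deviation from Hardy--Weinberg proportions, and set
\[
\Gamma_1=\av{\ta y},\quad\Gamma_2=\av{\ta y^{\otimes2}},\quad\Gamma_3=z\av{\ta y},\quad\Gamma_4=\av{\ta V},\quad\Gamma_5=\av{\ta U},\quad\Gamma_6=\sigma\eta .
\]
We write $\equiv$ for equality up to $O(\eps^3pq)$. The symbol $\diamond$ stands for a linear map, varying from place to place, which may depend on $h$ and is a bounded Lipschitz function of $\bar x$.

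\begin{lemma}\label{triangle}
Before $\zeta$,
\begin{align*}
Lp&\equiv g\cdot\Gamma_1+\diamond\Gamma_2+\diamond\Gamma_3, &
L\Gamma_1&\equiv-\tfrac b2(\Gamma_1-\sigma h\,pq)+\diamond\Gamma_2+\diamond\Gamma_6,\\
L\Gamma_2&\equiv-\tfrac{3b}4\Gamma_2+b\Gamma_4, &
L\Gamma_3&\equiv-(\tfrac b2+\ns c)\Gamma_3,\\
L\Gamma_4&\equiv-b\Gamma_4+\tfrac b4\Gamma_5, &
L\Gamma_5&\equiv-\tfrac b2\Gamma_5,\qquad L\Gamma_6\equiv-b\Gamma_6 .
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: the frequency.} We have $\bE\ta_*=\av{\varpi\ta}$, so \eqref{linear} gives $Lp\equiv\av{\ta(\bb-\dd)}$. In a given state, $\bb_i-\dd_i$ is a $C^3$ function of $x_i$. Since $\av y=0$, its gradient at $\bar x$ is $g-z\nabla_1c+O(\eps^2)$. Its Hessian is $\nabla^2(b-d)-\ns\nabla_1^2c+O(\eps)$. Taylor's formula and $\av\ta=0$ yield the first relation.

\emph{Step 2: the first covariance.} We apply Lemma \ref{cov} to $\varphi=y$. Here $L\varphi$ is the same for all individuals, so $\av{\ta L\varphi}=0$. Moreover $\av{\tilde\dd\,\ta y}\equiv\diamond\Gamma_2$ and $\av\bb=b+O(\eps^2)$. Given the parents, the loci of the newborn are independent, and $a_*$ has mean $(a_i+a_l)/2$ and variance $(a_i(1-a_i)+a_l(1-a_l))/4$. Therefore
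\[
\bE[\ta_*y_*]=\tfrac12\av{\varpi\ta y}+\av{\varpi\ta}\big(\tfrac12\av{\varpi y}+O(\sigma)\big)+\sigma h\av{\varpi a(1-a)} .
\]
The first term is $\equiv\frac12\Gamma_1+\diamond\Gamma_2$. The second one is $O(\eps pq\cdot\eps^2)$. The third one is $\equiv\sigma h(pq/2-\eta)$. This proves the second relation.

\emph{Step 3: covariances of second order.} Let $\varphi$ be one of $y^{\otimes2}$, $zy$, $V$, $U$, so that Lemma \ref{cov} applies with $\varrho=\eps^2$. The term containing $\tilde\dd$ is negligible, and $\bE$ may be replaced by $\bE_0$. As $\bE_0\ta_*=0$,
\[
L\av{\ta\varphi}\equiv b\big(\bE_0[\ta_*\varphi_*]-\av{\ta\varphi}\big)+\av{\ta L\varphi}.
\]
By \eqref{slow} and $Lp_k=O(\eps)$, we have $L\varphi=O(\eps^3)$, except that $L(zy)=-\ns c\,zy+O(\eps^3)$.

Changing the genotype of the newborn at locus $j$ alters $\varphi_*$ by $O(\sigma\eps)$. By independence of the loci, we can thus replace $\ta_*$ by its conditional mean $(\ta_i+\ta_l)/2$, and then by $\ta_i$ by symmetry. Up to $O(\sigma\eps)$ and to terms that do not depend on $i$, the conditional expectation $\bE_0[\varphi_*\mid i]$ equals respectively
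\[
\tfrac14y_i^{\otimes2}+V_i,\qquad\tfrac12zy_i,\qquad\tfrac14U_i,\qquad\tfrac12U_i .
\]
For the third value, we used that the newborn is heterozygous at locus $k$ with conditional probability $p_k+(1-2p_k)a_{ik}$. This gives the relations for $\Gamma_2,\dots,\Gamma_5$.

\emph{Step 4: Hardy--Weinberg proportions.} Under $\bE_0$, the variable $2a_*$ is binomial with parameters $(2,p)$, so $\bE_0\ta_*^2=pq/2$. Lemma \ref{cov} with $\varphi=a$ gives $L\av{\ta^2}=-b\eta+O(\eps pq)$, while $L(pq)=O(\eps pq)$. The last relation follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qle}]
We look for $P$ in the form
\[
P=p+\frac2b\,g\cdot\Gamma_1+\sum_{k=2}^6A_k(\bar x)\Gamma_k ,
\]
with bounded Lipschitz $A_k$. The motion of the coefficients is negligible. Indeed $\Gamma_1=O(\eps pq)$, and $L(g/b)=O(\eps^2)$ by \eqref{slow} since $g/b$ is $C^2$. For $k\ge2$, $\Gamma_k=O(\eps^2pq)$ and $LA_k=O(\eps)$. The cross variations are $O(\eps^2pq/K)$.

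By Lemma \ref{triangle}, the first two terms of $P$ have drift $\equiv\sigma rpq+\sum_{k\ge2}\diamond\Gamma_k$. The system for $\Gamma_2,\dots,\Gamma_6$ is triangular, with diagonal bounded away from $0$. We can therefore choose $A_2,\dots,A_6$ successively so that $LP\equiv\sigma rpq$. Since $\eps^3=\sigma^{6/5}$, this is the first part of \eqref{Pdrift}.

We set $P^\gamma=P-\gamma\Gamma_6/(2\ns)$. Lemma \ref{cov} shows that $P^\gamma-p$ is $O(\eps pq)$, with jumps $O(\eps(|\ta_*|+pq)/K)$. This gives \eqref{Psize}. Moreover $\bE_0\ta_*^2+\av{\ta^2}=pq+\eta$, so that
\[
LP^\gamma\equiv\sigma\Big(rpq+\frac{\gamma b}{2\ns}\eta\Big),\qquad QP^\gamma=\frac b{K\ns}(pq+\eta)+O(\eps pq/K).
\]
The jumps of $\alpha P^\gamma$ are $O(\sigma)$. Hence
\[
L\phi_\gamma(\alpha P^\gamma)=e^{-\gamma\alpha P^\gamma}\Big(\alpha LP^\gamma-\frac\gamma2\alpha^2(1+O(\sigma))\,QP^\gamma\Big).
\]
The terms in $\eta$ cancel and \eqref{Pexp} follows. The computation for $1-P^{-\gamma}$ is identical.
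\end{proof}

We fix $\bar\gamma$ such that $\bar\gamma b/(2\ns)\ge R$ everywhere, and we put $Z_j=\phi_{\bar\gamma}(\alpha P_j^{\bar\gamma})$. By Theorem \ref{qle},
\begin{equation}\label{Z}
\frac1C(\alpha p_j\wedge1)\le Z_j\le C(\alpha p_j\wedge1),\qquad Z_j(t_j)\le C\sigma,\qquad LZ_j\le-\tfrac12\sigma\alpha p_jq_j\,e^{-2\bar\gamma\alpha p_j}.
\end{equation}
Before $\zeta$, mutations occur at rate at most $CKu$. Their expected number is thus at most $C/\sigma^2$.

\begin{corol}\label{apriori}
The variable $\sup_{t\le\zeta}\sigma\sum_jZ_j(t)$ is bounded in probability, and $\P(\zeta=T/\kappa)\to1$.
\end{corol}

\begin{proof}
Each $Z_j$ is a supermartingale on $[t_j,\zeta]$. Thus $\E[\sigma\sum_jZ_j(\rho)]\le C$ for every stopping time $\rho\le\zeta$, which proves the first claim. As $p_j\le CZ_j$, the sum $2\sigma\sum_jp_j$ reaches $\log K$ by time $\zeta$ with vanishing probability. The two other ways of stopping are excluded by Lemma \ref{conc} in the Appendix.
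\end{proof}

\section{Approximation of the branching phase}

In this section $\lambda_K$ is bounded, so that $\kappa/\sigma=\lambda_K/\log\alpha\to0$. We choose $\omega=\omega_K\to\infty$ so slowly that
\begin{equation}\label{omega}
\exp\big(e^{\omega^3}\big)\Big(\frac\kappa\sigma+\frac1\alpha+\sigma\Big)\to0,
\end{equation}
and we set $\vartheta=e^{\omega^2}/\sigma$. Then $\kappa\vartheta\to0$. Allele $j$ is said to be \emph{established} at time
\[
\tau_j=\inf\{t\ge t_j:\ p_j(t)\ge\omega/\alpha\}.
\]
Before $\tau_j$ we have $p_j\le C\omega Z_j/\alpha$. By \eqref{Z} and Corollary \ref{apriori}, uniformly for $t\le\zeta$,
\begin{equation}\label{estab}
\bar x(t)=x_0+2\sigma\sum_{\tau_j\le t}h_jp_j(t)+o_\P(1),\qquad\text{and}\qquad \E\,\#\{j:\tau_j\le\zeta\}\le C/\sigma .
\end{equation}

We do not know yet that $\bar x$ varies slowly, so we compare it with a reference path. Let $x:[0,T]\to\R^m$ and $\delta:[0,T]\to(0,1]$ be continuous functions that do not depend on $K$. Let $\tau\le\zeta$ be a stopping time such that
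\begin{equation}\label{tube}
|\bar x(t)-x(\kappa t)|\le\delta(\kappa t)\qquad\text{for }t<\tau .
\end{equation}
The next result is a law of large numbers, in which each mutant is established with Haldane's probability $\sigma[h\cdot g]_+/b$ \cite{Hal}.

\begin{theorem}\label{lln}
For every continuous $F:[0,T]\times\R^m\to[0,1]$, uniformly for $t\le\tau$,
\[
\Big|\sigma\sum_{\tau_j\le t}F(\kappa\tau_j,h_j)-\int_{[0,\kappa t]\times\R^m}F\,d\Pi_x\Big|\le C\int_0^{\kappa t}\delta(s)ds+o_\P(1),
\]
where $C$ does not depend on $x$, $\delta$ or $F$.
\end{theorem}

We only consider alleles with $t_j<\tau$, and we set
\[
\rho_j=\tau_j\wedge\tau\wedge(t_j+\vartheta),\qquad D_j=\{t_j+\vartheta<\tau_j\wedge\tau\}.
\]
We first check that establishment is decided within the time $\vartheta$.

\begin{lemma}\label{late}
We have
\begin{equation}\label{green}
\E_j\int_{t_j}^{\tau_j\wedge\tau}\sigma\alpha p_j(t)\,dt\le e^{C\omega}\sigma,
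\end{equation}
as well as $\E_j[Z_j(\rho_j);D_j]=o(\sigma)$ and $\P(D_j,\ \tau_j\le\tau\mid\F_{t_j})=o(\sigma)$.
\end{lemma}

\begin{proof}
Before $\tau_j$, \eqref{Z} gives $LZ_j\le-e^{-C\omega}\sigma\alpha p_j$, whence \eqref{green}. The function
\[
t\mapsto\E_j[Z_j(t_j+t);\,t_j+t<\tau_j\wedge\tau]
\]
is nonincreasing, and its integral is at most $e^{C\omega}$ by \eqref{green}. Its value at $\vartheta$ is thus at most $e^{C\omega}/\vartheta=o(\sigma)$. The last bound follows from the supermartingale property, since $Z_j(\tau_j)\ge1/C$.
\end{proof}

The next lemma expresses that the fates of different alleles are weakly correlated.

\begin{lemma}\label{variance}
Let $X_j$ be $\F_{\rho_j}$-measurable, with $0\le X_j\le CZ_j(\rho_j)$. Then
\[
\sup_{t\le\tau}\ \sigma\Big|\sum_{\rho_j=\tau_j\le t}X_j-\sum_{t_j<t}\E_jX_j\Big|=o_\P(1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: two alleles.} Let $j<k$. By independence of the loci,
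\[
\bE[a_{*j}a_{*k}]=\tfrac12\av{\varpi a_ja_k}+\tfrac12\av{\varpi a_j}\av{\varpi a_k}.
\]
Hence \eqref{linear} gives $L\av{a_ja_k}\le-\av{a_ja_k}/C+Cp_jp_k$. By \eqref{Psize} we have $|\Delta P_j|\le C(a_{*j}+p_j)/K$, so that
\[
L(P_jP_k)\le C\sigma p_jp_k+\frac CK\big(\av{a_ja_k}+p_jp_k\big).
\]
For a large constant $A$, the functional $\Psi=P_jP_k+A\av{a_ja_k}/K$ therefore satisfies $L\Psi\le C\sigma\Psi$. Also $\Psi(t_k)\le Cp_j(t_k)/K$. After $\rho_j\wedge\rho_k$, one of $Z_j(\cdot\wedge\rho_j)$ and $Z_k(\cdot\wedge\rho_k)$ is constant and the other is a supermartingale. On $\{t_k<\rho_j\}$, we obtain
\begin{equation}\label{pair}
\E_k[X_jX_k]\le C\alpha^2\,\E_k\Psi(\rho_j\wedge\rho_k)\le Ce^{C\sigma\vartheta}\sigma\alpha p_j(t_k).
\end{equation}

\emph{Step 2: the variance.} Let $\hat X_j=X_j-\E_jX_j$. We have $\E_j\hat X_j^2\le C\sigma$. For $j<k$, the term $\E_k[\hat X_j\hat X_k]$ vanishes on $\{\rho_j\le t_k\}$ and is at most $\E_k[X_jX_k]$ otherwise. We sum \eqref{pair} over $k$, using $p_j(t_k)\le3p_j(t_k-)$, the bound $CKu$ on the mutation rate, and \eqref{green}. Summing then over $j$,
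\[
\E\Big[\Big(\sigma\sum_j\hat X_j\Big)^2\Big]\le C\sigma+e^{C\sigma\vartheta}Ku\sigma=C\sigma+e^{C\sigma\vartheta}\frac\kappa\sigma ,
\]
which tends to $0$ by \eqref{omega}.

\emph{Step 3: uniformity.} Step 2 applies to $X_j\un_{\{s_j<s\}}$ for each fixed $s$. The sums $\sigma\sum_{s_j<s}X_j$ and $\sigma\sum_{s_j<s}\E_jX_j$ are nondecreasing in $s$. Since $\E_jX_j\le C\sigma$, the increment of the second one over a fixed interval $[s,s']$ is at most $C(s'-s)+o_\P(1)$. Using a fine grid, we deduce that the two sums are uniformly close, and that their increments over intervals of length $\kappa\vartheta$ vanish uniformly. In $\sigma\sum_{t_j<t}X_j$ we may thus neglect the indices with $t_j\ge t-\vartheta$. By Lemma \ref{late}, we may also neglect those for which $D_j$ occurs. All the others satisfy $\rho_j=\tau_j\le t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lln}]
Let $\pi_\gamma(w)=\phi_\gamma(w\wedge\omega)/\phi_\gamma(\omega)$. This is the distribution function of the density proportional to $e^{-\gamma w}$ on $[0,\omega]$, so it increases with $\gamma$. Moreover $|\pi_\gamma'(0)-[\gamma]_+|\le1/\omega$. We set
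\begin{equation}\label{gammaj}
\gamma_j=\frac{2\ns(x(s_j))}{b(x(s_j))}\,h_j\cdot g(x(s_j)),\qquad X_j=\pi_{\gamma_j}(\alpha p_j(\rho_j)).
\end{equation}
Since $\gamma_j\le\bar\gamma$, we have $X_j\le CZ_j(\rho_j)$. Besides, $X_j=1$ if $\rho_j=\tau_j$.

On $[t_j,\rho_j)$ we have $|\bar x-x(s_j)|\le\delta(s_j)+o(1)$. Take $\gamma=\gamma_j\pm C_0\delta(s_j)$ with a large constant $C_0$. By \eqref{Pexp}, $\phi_\gamma(\alpha P_j^\gamma)$ is then a supermartingale for the sign $+$, and a submartingale for the sign $-$. Up to time $\rho_j$, it equals $(1+o(1))\phi_\gamma(\omega)\pi_\gamma(\alpha p_j)$, because $\eps\omega\to0$. As $p_j(t_j)=1/(2N)$, optional stopping and the monotonicity in $\gamma$ give
\[
\E_jX_j=\sigma\Big(\frac{[h_j\cdot g(x(s_j))]_+}{b(x(s_j))}+O(\delta(s_j))+o(1)\Big).
\]

Before $\kappa\tau$, the point process $(s_j,h_j)$ has intensity
\[
\sigma^{-2}\big((\ns b)(x(s))+O(\delta(s))+o(1)\big)\,ds\,M(dh).
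\]
For a bounded function $f$, the sum $\sigma^2\sum_jf(s_j,h_j)$ differs from its compensator by a martingale of variance $O(\sigma^2)$. Lemma \ref{variance}, applied to $X_jF(s_j,h_j)$, now gives the announced estimate for $\sigma\sum_{\rho_j=\tau_j\le t}F(s_j,h_j)$. By Lemma \ref{late}, the established alleles with $\rho_j\ne\tau_j$ are negligible. For the others $|\kappa\tau_j-s_j|\le\kappa\vartheta\to0$, which completes the proof.
\end{proof}

\section{Approximation by dynamical systems}

\subsection{Properties of the delayed equation}

\begin{prop}\label{wellposed}
For $\lambda\in(0,\infty)$, equation \eqref{DE} has a unique continuous solution on $\R_+$. It is Lipschitz, and equal to $x_0$ on $[0,\lambda/R]$.
\end{prop}

\begin{proof}
The last claim holds because $\beta_x(s,h;t)\le R(t-s)$. Suppose that $x$ solves \eqref{DE} on $[0,T_0]$. Let $\mu$ be the image of $\Pi_x$, restricted to $s\le T_0$, under the map $(s,h)\mapsto(h,\beta_x(s,h;T_0))$.

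Fix $h$ and set $Y(t)=\int_0^th\cdot g(x(s))ds$. If $\beta_x(s,h;T_0)\in(0,2\lambda)$, then $Y>Y(s)$ on $(s,T_0]$. The map $s\mapsto Y(T_0)-Y(s)$ is therefore injective on the set of such $s$. A change of variables gives
\begin{equation}\label{density}
\mu(dh,d\beta)\le\|\ns\|_\infty\,M(dh)\,d\beta\qquad\text{on }\R^m\times(0,2\lambda).
\end{equation}
Consequently the function
\[
\Theta(w)=x_0+2\int h\,\un_{\{\beta+h\cdot w>\lambda\}}\,\mu(dh,d\beta)
\]
is Lipschitz on the set of $w$ such that $|h\cdot w|\le\lambda/2$ on the support of $M$. Its Lipschitz constant does not depend on $T_0$.

Let $T_1=T_0+\lambda/(4R)$. For a continuous extension of $x$ to $[0,T_1]$, set $w(t)=\int_{T_0}^tg(x(s))ds$. During $[T_0,T_1]$, each $\beta_x(s,h;\cdot)$ moves by at most $\lambda/4$. Those that start in $[\lambda/2,3\lambda/2]$ are not stopped, and move by $h\cdot w(t)$. The others, including those with $s>T_0$, do not cross $\lambda$. On $[T_0,T_1]$, equation \eqref{DE} is thus equivalent to
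\begin{equation}\label{ode}
x(t)=\Theta(w(t)),\qquad w'=g(\Theta(w)),\qquad w(T_0)=0 .
\end{equation}
The Cauchy--Lipschitz theorem and an induction end the proof.
\end{proof}

\subsection{Convergence of the stochastic process}

\begin{theorem}\label{main}
Grant Assumption \ref{H}. If $Ku\sigma\log(K\sigma)\to\lambda\in[0,\infty]$, then \eqref{conv} holds for every $T$. If $x_0$ is not a rest point of \eqref{CE}, then \eqref{conv} holds with the limit $x^0$ if and only if $Ku\sigma\log(K\sigma)\to0$.
\end{theorem}

It remains to follow the alleles after their establishment. We assume that $\lambda<\infty$ until the proof of the theorem. Let $\varsigma=\sqrt\omega/\alpha$ and
\[
\ell_j=\log\frac{P_j+\varsigma}{1-P_j+\varsigma},\qquad B_j=\lambda_K+\frac\kappa\sigma\,\ell_j,\qquad\chi_j=\frac{p_jq_j}{p_jq_j+\varsigma}.
\]
The following facts are read from the definitions and \eqref{omega}.
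\begin{itemize}
\item We have $0\le B_j\le2\lambda_K$. Moreover $B_j=o(1)$ if $p_j\le\omega^2/\alpha$, and $B_j=2\lambda+o(1)$ if $q_j\le\omega^2/\alpha$.
\item We have $\chi_j=1-o(1)$ if $p_j\wedge q_j\ge\omega^{3/4}/\alpha$.
\item We have $p_j=\un_{\{B_j>\lambda\}}+o(1)$ if $B_j$ is bounded away from $\lambda$.
\end{itemize}
The jumps of $P_j$ are $O(1/K)=o(\varsigma)$. By Taylor's formula and \eqref{Pdrift},
\begin{equation}\label{logit}
L\ell_j=\sigma r_j\chi_j+O\Big(\eps^3+\sigma\varsigma+\frac1{K(p_jq_j+\varsigma)}\Big),\qquad Q\ell_j\le\frac C{K(p_jq_j+\varsigma)} .
\end{equation}

\begin{lemma}\label{fate}
Fix $\nu>0$, and let $t_j\le\rho\le\rho'\le\zeta$ be stopping times. Each conclusion below holds with probability $1-o(1)$ given $\F_\rho$.
\begin{itemize}
\item[i)] Uniformly on $[\rho,\rho']$, $\ B_j(t)=B_j(\rho)+\kappa\int_\rho^tr_j\chi_j\,dt'+o(1)$.
\item[ii)] If $p_j(\rho)\ge\omega/\alpha$ and $r_j\ge\nu$ on $[\rho,\rho')$, then $p_j>\omega^{3/4}/\alpha$ on $[\rho,\rho']$.
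\item[iii)] If $p_j(\rho)\le\omega/\alpha$ and $r_j\le-\nu$ on $[\rho,(\rho+\nu/\kappa)\wedge\rho')$, then $p_j\le\omega^2/\alpha$ on $[\rho,\rho']$. The same holds for $(q_j,-r_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Since $1/(K\varsigma)=\sigma/\sqrt\omega$, the error term and the quadratic variation in \eqref{logit} are $o(\sigma)$. The martingale part of $B_j$ has variance $o(\kappa/\sigma)$, and Doob's inequality applies.

ii) By \eqref{Pexp}, $\exp(-\gamma\alpha P_j^\gamma)$ is a supermartingale for some $\gamma>0$ depending on $\nu$. The probability of failure is at most $e^{-\gamma\omega/2}$.

iii) By \eqref{Pdrift}, $e^{\nu\sigma(t-\rho)/2}P_j$ is a supermartingale until $(\rho+\nu/\kappa)\wedge\rho'$, as long as $p_j\le\omega^2/\alpha$. This level is thus exceeded in that window with probability $O(1/\omega)$. On the event that it is not exceeded and that $\rho+\nu/\kappa\le\rho'$, the expectation of $Z_j(\rho+\nu/\kappa)$ is at most $C\omega e^{-\nu^2\sigma/(2\kappa)}=o(1)$. We conclude with the supermartingale property of $Z_j$.
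\end{proof}

We say that a property holds for \emph{most} established alleles if the number of exceptions is $o_\P(1)/\sigma$. By \eqref{estab}, it suffices that its probability given $\F_{\tau_j}$ be $1-o(1)$.

\begin{proof}[Proof of Theorem \ref{main}]
The second assertion follows from the first by extracting subsequences, since $x^\lambda$ is initially constant when $\lambda>0$. By Corollary \ref{apriori}, we only have to prove that $\bar x(t)-x^\lambda(\kappa t)$ vanishes uniformly on $[0,\zeta]$. We write $x=x^\lambda$.

\medskip
\emph{Case $\lambda=\infty$.} By \eqref{Pdrift}, $e^{-C\sigma(t-t_j)}P_j$ is a supermartingale, and it starts from $O(1/K)$. For any stopping time $\rho\le\zeta$,
\[
\E|\bar x(\rho)-x_0|\le C\sigma\,\E\sum_jp_j(\rho)\le\frac C\alpha\,e^{C\sigma/\kappa}=C\alpha^{-1+C/\lambda_K}\longrightarrow0 .
\]

\emph{Case $\lambda=0$.} Let $\delta(s)=\delta_0e^{C_1s}$, where $C_1$ is chosen below and $\delta_0$ is so small that $\delta\le1$. Let $\tau$ be the minimum of $\zeta$ and of the first time at which the inequality in \eqref{tube} fails. We have $x(s)=x_0+2\int_{[0,s]\times\R^m}h\,d\Pi_x$. By \eqref{estab} and Theorem \ref{lln},
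\begin{equation}\label{boot}
|\bar x(\tau)-x(\kappa\tau)|\le C\int_0^{\kappa\tau}\delta(s)ds+C\sigma\sum_{\tau_j\le\tau}q_j(\tau)+o_\P(1).
\end{equation}
We split the sum according to the value of $h_j\cdot g(x(\kappa\tau_j))$, using a large constant $C_0$.

The alleles for which this value is at most $C_0\delta(\kappa\tau_j)$ contribute at most $C\int_0^{\kappa\tau}\delta+o_\P(1)$. To see this, apply Theorem \ref{lln} to a function $F$ equal to $1$ when $h\cdot g(x(s))\le C_0\delta(s)$, and to $0$ when $h\cdot g(x(s))\ge2C_0\delta(s)$.

For the other alleles, $r_j\ge\nu$ on $[\tau_j,(\tau_j+2\nu/\kappa)\wedge\tau)$, where $\nu>0$ depends on $\delta$ but not on $K$. For most of them, Lemma \ref{fate} i) and ii) show that $B_j(t)\ge\nu\kappa(t-\tau_j)-o(1)$ in this window, as long as $q_j>\omega^{3/4}/\alpha$. But $B_j\le2\lambda_K\to0$. Hence $q_j$ falls below $\omega^{3/4}/\alpha$ within a time $o(1/\kappa)$, unless $\tau$ comes first. By Lemma \ref{fate} iii), it then remains $o(1)$ until $\tau$. The alleles established within a time $o(1/\kappa)$ before $\tau$ contribute at most $C\int_0^{\kappa\tau}\delta+o_\P(1)$, by Theorem \ref{lln} with $F=1$.

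The right side of \eqref{boot} is therefore at most $C_2\int_0^{\kappa\tau}\delta+o_\P(1)$, where $C_2$ does not depend on $\delta$. With $C_1=2C_2$, this is at most $\delta(\kappa\tau)/2+o_\P(1)$. On $\{\tau<\zeta\}$, the left side is at least $\delta(\kappa\tau)$. Thus $\P(\tau<\zeta)\to0$, and we let $\delta_0$ tend to $0$.

\medskip
\emph{Case $0<\lambda<\infty$.} We use the notation of the proof of Proposition \ref{wellposed}. We suppose that the convergence holds on $[0,T_0]$, which is trivial for $T_0=0$, and extend it to $[0,T_1\wedge T]$.

\emph{Step 1: the alleles at time $T_0/\kappa$.} There are $\delta_K\to0$ and stopping times $\tau\le\zeta\wedge(T_0/\kappa)$, equal to $T_0/\kappa$ with probability tending to one, before which $|\bar x(t)-x(\kappa t)|\le\delta_K$. Theorem \ref{lln} applies with any constant $\delta$. It shows that $\sigma\sum_{\tau_j\le\tau}\delta_{(\kappa\tau_j,h_j)}$ converges weakly, in probability, to the restriction of $\Pi_x$ to $s\le T_0$.

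Call a pair $(s,h)$ regular if $s<T_0$, $Y'(s)>0$, and neither $Y(s)$ nor $Y(s)+2\lambda$ belongs to
\[
\{Y(t):\ t\le T_0,\ Y'(t)=0\}\cup\{Y(T_0)\}.
\]
This set is Lebesgue-null by Sard's theorem, and the image of $[Y']_+ds$ under $Y$ is absolutely continuous. Regular pairs thus form a relatively open set of full $\Pi_x$-measure. For such a pair, $Y-Y(s)$ crosses the levels $0$ and $2\lambda$ transversally. In particular $\beta_x(\cdot,\cdot\,;T_0)$ is continuous on this set.

Suppose that $(s,h)=(\kappa\tau_j,h_j)$ lies in a fixed compact set of regular pairs. Let $\rho$ be the first time after $\tau_j$ at which $p_j\wedge q_j\le\omega^{3/4}/\alpha$. For most such alleles, the following holds.
\begin{itemize}
\item Until $\rho\wedge\tau$, we have $B_j(t)=Y(\kappa t)-Y(s)+o(1)$, by Lemma \ref{fate} i).
\item For some $\nu>0$, $p_j$ does not fall to $\omega^{3/4}/\alpha$ before $(\tau_j+\nu/\kappa)\wedge\tau$, by Lemma \ref{fate} ii).
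\item $B_j$ stays in $[0,2\lambda_K]$, and is close to an endpoint at time $\rho$. By transversality, $\kappa\rho\wedge T_0$ is within $o(1)$ of the minimum of $T_0$ and of the time at which $\beta_x(s,h;\cdot)$ is stopped.
\item If the latter time is smaller than $T_0$, then $r_j$ points outwards near $\rho$. By Lemma \ref{fate} iii), $B_j$ remains within $o(1)$ of the endpoint until $\tau$.
\end{itemize}
Hence $B_j(\tau)=\beta_x(\kappa\tau_j,h_j;T_0)+o(1)$ for most such alleles. Enlarging the compact set, we obtain
\begin{equation}\label{empirical}
\sigma\sum_{\tau_j\le\tau}\delta_{(h_j,B_j(\tau))}\longrightarrow\mu\qquad\text{weakly, in probability.}
\end{equation}

\emph{Step 2: the next time interval.} Let $w^K(t)=\int_{T_0}^tg(\bar x(s/\kappa))ds$ for $t\in[T_0,T_1\wedge T]$. We apply Lemma \ref{fate} i) up to time $\zeta$. During this interval, most $B_j$ move by at most $\lambda/4+o(1)$. The alleles established after $\tau$ thus keep a vanishing frequency, and those with $B_j(\tau)\notin[\lambda/2,3\lambda/2]$ remain away from $\lambda$. For the others, $p_jq_j\ge\alpha^{-4/5}$, so $\chi_j=1-o(1)$ and
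\[
B_j(t/\kappa)=B_j(\tau)+h_j\cdot w^K(t)+o(1).
\]
Consequently, for any $\nu>0$ and most alleles established before $\tau$,
\[
p_j(t/\kappa)=\un_{\{B_j(\tau)+h_j\cdot w^K(t)>\lambda\}}+o(1)\qquad\text{whenever }|B_j(\tau)+h_j\cdot w^K(t)-\lambda|>\nu .
\]
The convergence \eqref{empirical} is uniform over equi-Lipschitz bounded test functions. By \eqref{density}, $\mu$ gives mass $O(\nu)$ to the strips $\{|\beta+h\cdot w-\lambda|\le2\nu\}$. Letting $\nu$ tend to $0$, we deduce from \eqref{estab} that, uniformly in $t$,
\[
\bar x(t/\kappa)=\Theta(w^K(t))+o_\P(1).
\]
Thus $w^K$ solves \eqref{ode} up to a vanishing error, and Gronwall's lemma concludes.
\end{proof}

\section{Hitting times of frequency thresholds}

Assume that $\lambda_K\to\lambda<\infty$, and let $x=x^\lambda$. We call a pair $(s,h)$ \emph{direct} if there is $s'\in(s,T)$ such that $h\cdot g(x(\cdot))$ is positive on $[s,s']$ and has an integral larger than $\lambda$ there. These pairs form a relatively open set, and describe the alleles which remain favorable until they take over. For $\lambda=0$, they have full $\Pi_x$-measure.

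Fix $v\in(0,1)$ and set $\theta_j(v)=\inf\{t:p_j(t)\ge v\}$. Let $I_j(t)=\sigma\int_{t_j}^tr_j(t')dt'$. With $\gamma_j$ given by \eqref{gammaj}, we define $W_j$ by
\[
I_j(\theta_j(v))=\log\frac{\gamma_jK\sigma}{W_j}+\log\frac v{1-v}.
\]

\begin{theorem}\label{gumbel}
Let $F$ be continuous with compact support in the set of direct pairs, and let $f$ be bounded and continuous. Then, in probability,
\[
\sigma\sum_{\theta_j(v)\le T/\kappa}F(s_j,h_j)\,f(W_j)\longrightarrow\int F\,d\Pi_x\ \int_0^\infty f(w)e^{-w}dw .
\]
\end{theorem}

\begin{proof}
We may assume $0\le F\le1$. By Theorem \ref{main}, there are $\delta_K\to0$ and stopping times $\tau\le\zeta$, equal to $T/\kappa$ with probability tending to one, before which $|\bar x(t)-x(\kappa t)|\le\delta_K$. We choose $\omega$ so that $e^{\omega^2}\delta_K\to0$, in addition to \eqref{omega}. We only consider alleles with $(s_j,h_j)$ in the support of $F$. For them $\gamma_j$ is bounded away from $0$.

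\emph{Step 1: the branching phase.} Let $W_j'=\gamma_j\omega e^{-I_j(\tau_j)}$. For $\varkappa>0$, set
\[
\gamma(t)=\frac{\varkappa\gamma_j}{\varkappa+e^{I_j(t)}},\qquad\Phi_j(t)=1-\exp\big(-\gamma(t)\alpha P_j^{\gamma(t)}\big).
\]
Then $\gamma'=-\sigma r_j\gamma(1-\gamma/\gamma_j)$ and $0\le\Phi_j\le CZ_j$. Since $x$ is Lipschitz, $r_j/\gamma_j=b/(2\ns)+O(\delta_K+\kappa\vartheta)$ before $\rho_j$. By \eqref{Pexp}, and since $\partial_\gamma P_j^\gamma=O(\sigma p_j)$, the drift of $\Phi_j$ on $[t_j,\rho_j)$ is
\[
\sigma\alpha p_j\,O\big(\delta_K+\kappa\vartheta+\sigma^{1/5}+\omega/\alpha\big).
\]
With \eqref{green}, this gives
\[
\E_j\Phi_j(\rho_j)=\Phi_j(t_j)+o(\sigma)=\sigma\,\frac{h_j\cdot g(x(s_j))}{b(x(s_j))}\,\frac\varkappa{1+\varkappa}+o(\sigma).
\]
When $\rho_j=\tau_j$, we have $\gamma(\tau_j)\omega=\varkappa W'_j/(1+\varkappa W_j'/(\gamma_j\omega))$, so that $\Phi_j(\rho_j)=1-e^{-\varkappa W_j'}+o(1)$. We apply Lemma \ref{variance} as in the proof of Theorem \ref{lln} and get
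\[
\sigma\sum_{\tau_j\le\tau}F(s_j,h_j)\big(1-e^{-\varkappa W_j'}\big)\longrightarrow\frac\varkappa{1+\varkappa}\int F\,d\Pi_x .
\]
The total mass converges to $\int Fd\Pi_x$ by Theorem \ref{lln}. The continuity theorem for Laplace transforms proves the result for the established alleles, with $W_j'$ in place of $W_j$.

\emph{Step 2: the deterministic phase.} By compactness, there are $\nu>0$ and times $s_j'<T$, determined by $(s_j,h_j)$, such that $r_j\ge\nu$ on $[t_j,\tau\wedge (s_j'/\kappa))$ and $\int_{s_j}^{s_j'}h_j\cdot g(x(s))ds\ge\lambda+\nu$. Let $\rho$ be the first time after $\tau_j$ at which $p_j$ leaves $(\omega^{3/4}/\alpha,v)$, truncated at $\tau\wedge(s_j'/\kappa)$. Since $B_j\le\lambda+o(1)$ when $p_j\le v$, Lemma \ref{fate} i) and ii) give $\rho=\theta_j(v)$ for most established alleles.

On $[\tau_j,\rho)$, \eqref{logit} becomes
\[
L\ell_j=\sigma r_j+O(\eps^3+\sigma\varsigma/p_j),\qquad Q\ell_j=O(\sigma\varsigma/p_j),
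\]
where the constants now depend on $v$ and $F$. In particular $L\ell_j\ge\nu\sigma/2$ and $Le^{-\ell_j}\le-\nu\sigma e^{-\ell_j}/2$. Given $\F_{\tau_j}$, these two inequalities yield
\[
\E[\rho-\tau_j]\le\frac{C\log\alpha}\sigma,\qquad\E\int_{\tau_j}^\rho\frac\sigma{p_j}\,dt\le\frac{C\alpha}\omega .
\]
The accumulated error and the quadratic variation therefore have mean $O(\sigma^{1/5}\log K+\omega^{-1/2})=o(1)$. For most established alleles,
\[
I_j(\theta_j(v))-I_j(\tau_j)=\ell_j(\theta_j(v))-\ell_j(\tau_j)+o(1)=\log\frac v{1-v}-\log\frac\omega\alpha+o(1).
\]
This means that $W_j/W_j'=1+o(1)$, and the proof is complete.
\end{proof}

\section{Examples}\label{examples}

\subsection{Power laws}

Let $\sigma=K^{-a}$ and $u=K^{-a'}$, with $0<a<1$ and $a'\ge0$. By Theorem \ref{main}, the canonical equation holds exactly when $a+a'>1$. For instance, $a=3/4$ and $a'=1/2$ are allowed, although the population then produces of order $\sqrt K$ mutations per generation. For comparison, the clonal result of \cite{BBC} requires $a<1/2$ and $a'>1+a$.

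\subsection{Effect of the delay}

Let $0<\lambda<\infty$. Take first $m=1$, $M=(\delta_1+\delta_{-1})/2$ and $g(x_0)>0$. The trait stays at $x_0$ until time $\lambda/g(x_0)$. Afterwards, differentiating \eqref{DE} gives
\[
x'(t)=\ns\big(x(t-D(t))\big)\,g(x(t)),\qquad\text{where}\quad\int_{t-D(t)}^tg(x(s))\,ds=\lambda .
\]
The selection gradient is the current one, but the population size is the one at the birth of the alleles now taking over. The delay $D(t)$ is the leading term of the hitting time in Theorem \ref{gumbel}.

In higher dimension, the delay changes the path and not only its speed. Take $m=2$, $M=(\delta_{e_1}+\delta_{e_2})/2$ and $g_1(x_0)>g_2(x_0)>0$. The solution of \eqref{CE} leaves $x_0$ in the direction $g(x_0)$. That of \eqref{DE} leaves it in the direction $e_1$, because the alleles acting on the first coordinate complete their invasions earlier.

\section{Appendix: concentration of the traits and of the population size}

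\begin{lemma}\label{conc}
With probability tending to one, $\max_i|y_i|\le\eps$ and $|z|\le\eps$ at time $\zeta$.
\end{lemma}

\begin{proof}
Fix an even integer $n\ge4$ and one coordinate of the trait, still denoted by $x_i$. Let $S=\min_{w\in\R}\av{(x-w)^n}$, and let $e_i=x_i-w$ at the minimizer, so that $\av{e^{n-1}}=0$. Keeping $w$ fixed during a transition can only overestimate $S$. By \eqref{linear},
\[
LS\le\frac N{N+1}\av\bb\big(\bE e_*^n-S\big)+C\eps S,\qquad e_*=\frac{e_i+e_l}2+\xi .
\]
In the binomial expansion of $\bE_0(e_i+e_l)^n$, the terms containing $\av{e^{n-1}}$ vanish. Every other product of moments is at most $S$ by H\"older's inequality. Hence
\[
\bE\Big(\frac{e_i+e_l}2\Big)^n\le(1+C\eps)(1-2^{-n})S .
\]
Minkowski's inequality and \eqref{hoeff} now give $LS\le-S/C_n+C_n(\sigma\log K)^{n/2}$.

Similarly, \eqref{slow} and Young's inequality give
\[
Lz^n\le-z^n/C_n+C_n\big(\eps^{2n}+K^{-n/2}\big)\le C_n\sigma^{n/2}.
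\]
Initially $S=0$ and $|z|\le1/K$. Thus $\E[S(\zeta)+z(\zeta)^n]\le C_n(1+1/\kappa)(\sigma\log K)^{n/2}$. If $\max_i|y_i|>\eps$, then $S\ge\eps^n/(C_nK)$ for some coordinate. The probability of failure is therefore at most
\[
C_nK(1+1/\kappa)\big(\sigma^{1/5}\log K\big)^{n/2},
\]
which tends to $0$ for $n$ large, by Assumption \ref{H} $(S)$.
\end{proof}

\end{document}
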